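\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Closed braids that are a cubic number of Markov moves apart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of elementary moves in Markov's theorem has no quadratic upper bound. We exhibit pairs of braid words, closing to the same hyperbolic knot, whose distance is cubic in their length, however many stabilizations are used. When the number of strands may not change, there are such pairs for the unknot.
\end{abstract}

\section{Introduction}

We construct braid words $u_n$ and $v_n$ of length $16n$ that close to the same knot, and show that at least $(n^3-n^2)/6$ elementary moves are needed to turn one into the other. To our knowledge, no lower bound growing faster than the square of the length was known for Markov's theorem.

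A \emph{word on $m$ strands} is a finite sequence of letters $\s_i^{\pm1}$ with $1\le i<m$. We call $i$ the \emph{index} of the letter. A word represents an element of the braid group $B_m$, and closing up the braid gives an oriented link diagram with one crossing for each letter. Markov's theorem \cite{Birman} says that two words close to the same oriented link if and only if they are joined by a sequence of the following \emph{elementary moves} and their inverses. Here $a,b,c\in\{1,-1\}$.
\begin{itemize}
\item[M1.] Delete a subword $\s_i^a\s_i^{-a}$.
\item[M2.] Replace $\s_i^a\s_j^b$ by $\s_j^b\s_i^a$, where $|i-j|\ge2$.
\item[M3.] Replace $\s_i^a\s_j^b\s_i^c$ by $\s_j^c\s_i^b\s_j^a$, where $|i-j|=1$ and $b\in\{a,c\}$.
\item[M4.] (Conjugation.) Move the first letter to the end of the word.
\item[M5.] (Stabilization.) Replace $w$, on $m$ strands, by $w\s_m^a$, on $m+1$ strands.
\end{itemize}

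One would like to know how long such a sequence must be. For Reidemeister moves on arbitrary diagrams, Lackenby proved a polynomial upper bound for the unknot \cite{L1}, and then for each fixed link type \cite{L2}. Hass and Nowik proved a quadratic lower bound \cite{HN2}. For braid words, Hass, Kalka and Nowik \cite{HKN} showed that quadratically many braid relations can be necessary to join two words for the same braid, and Dehornoy \cite{D} gave a second proof. In each fixed group $B_m$ this order is optimal, since $B_m$ is automatic \cite{E}. These lower bounds have the same shape: there are linearly many crossings, and each must take part in linearly many moves. In our examples an average crossing must take part in quadratically many.

Let $d(u,v)$, the \emph{Markov distance}, be the least number of elementary moves joining $u$ to $v$. To bound it from below we attach to each crossing a form of rank at most one and an integer that may be quadratically large. The method of labelling crossings so that each move alters only a few labels is due to Hass and Nowik \cite{HN1,HN2}. Our forms come from a quandle $2$-cocycle \cite{CJKLS} of the kind studied by Nosaka \cite{N}, and quandle cocycles were used to count moves by Carter, Elhamdadi, Saito and Satoh \cite{CESS}.

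The results have three limitations. Since M2 is counted, although it is an isotopy of the diagram, they do not improve the quadratic bound for Reidemeister moves. The proof uses the usual form of M5, in which the new strand is always the last one. Finally, for the unknot we obtain a cubic bound only when M5 and its inverse are excluded.

\section{The braids}

Let $n\ge2$, and write $s_i=\s_i$ for even $i$ and $s_i=\s_i^{-1}$ for odd $i$. On $2n+1$ strands define
$$u_n=(s_1^3s_2^3\cdots s_n^3)\,(s_{n+1}s_{n+2}\cdots s_{2n})\,(s_1^6s_2^6\cdots s_{2n}^6).$$
Let $v_n$ be the word obtained from $u_n$ by replacing each letter $\s_i^a$ by $\s_{2n+1-i}^a$.

\begin{thm}\label{main}
The words $u_n$ and $v_n$ have length $16n$ and close to the same hyperbolic alternating knot. They satisfy
$$\frac{n^3-n^2}{6}\ \le\ d(u_n,v_n)\ \le\ 96n^3 .$$
The lower bound holds even if only moves M2 and M3 are counted. In addition, every sequence from $u_n$ to $v_n$ contains at least $n^2-n$ conjugations.
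\end{thm}

We begin by defining the invariant. Put $t=e^{\pi\sqrt{-1}/3}$, so that $t\bar t=1$ and $t^2-t+1=0$. For $x,y\in\C$ write $x*y=tx+(1-t)y$. The letter $\s_i$ acts on $\C^m$ by changing coordinates $i$ and $i+1$ according to the rule
$$(x,y)\longmapsto(y,\;x*y),$$
and $\s_i^{-1}$ acts by the inverse map $(x,y)\mapsto(\bar ty+(1-\bar t)x,\;x)$. Letters are applied from left to right. This is the Burau representation at $t$. The formulas show the following:
\begin{itemize}
\item[$(\ast)$] If a letter leaves either of the two coordinates $x,y$ unchanged, then $x=y$. If $x=y$, the letter changes nothing.
\end{itemize}

Let $w$ be a word of length $\ell$ on $m$ strands. Its \emph{gaps} are numbered $0,\dots,\ell$, with the $k$th letter lying between gaps $k-1$ and $k$. A \emph{coloring} $z$ of $w$ is a sequence of vectors $z^0,\dots,z^\ell\in\C^m$ such that the $k$th letter sends $z^{k-1}$ to $z^k$, and $z^\ell=z^0$. The colorings form a vector space $V=V(w)$. A coloring is determined by its vector at any one gap.

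To the $k$th letter, say $\s_i^a$, we attach the sesquilinear form on $V$
$$q_k(z,z')=a\,(x-y)\,\overline{y'}.$$
Here $x,y$ are coordinates $i,i+1$ of $z^{k-1}$ if $a=1$, and of $z^k$ if $a=-1$, and primes denote the corresponding entries of $z'$. Each $q_k$ has rank at most one.

For a gap $k$ and $0\le j\le m$ put
$$\kappa_j(k)=\dim\{z\in V:\ z^k_1=\dots=z^k_j=0\},\qquad
D(k)=\sum_{j=1}^m\kappa_j(k).$$
We call $D(k)$ the \emph{depth} of the gap. We have $\kappa_0=\dim V$, $\kappa_m=0$ and
\begin{equation}\label{step}
\kappa_{j-1}(k)-\kappa_j(k)\in\{0,1\}.
\end{equation}
If $j\ne i$, a letter of index $i$ acts on the first $j$ coordinates by an invertible linear map, so $\kappa_j$ is the same on its two sides. By (\ref{step}), $\kappa_i$ changes by at most one. Hence the depths of consecutive gaps differ by at most one.

The \emph{level} of the $k$th letter is $h_k=\max\{D(k-1),D(k)\}$. Our invariant is
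$$\Phi(w)=\sum_{r\ge1}\rank Q_r,\qquad\text{where}\qquad Q_r=\sum_{k:\ h_k\ge r}q_k .$$

\begin{lemma}\label{lip}
Moves M1, M4 and M5 preserve $\Phi$, and moves M2 and M3 change it by at most $6$. The depth $D(0)$ changes by at most one under M4 and is preserved by the other moves. All moves preserve $\dim V$.
\end{lemma}

\begin{proof}
Take any word and any two initial vectors, without requiring them to close up. We claim that the final vectors, and the sum of the quantities $a(x-y)\overline{y'}$ over the letters, depend only on the braid that the word represents. It suffices to check the defining relations of $B_m$. The two letters of $\s_i^a\s_i^{-a}$ give opposite terms, and letters whose indices differ by at least two involve disjoint coordinates. Both $\s_1\s_2\s_1$ and $\s_2\s_1\s_2$ send $(x,y,p)$ to $(p,\,y*p,\,(x*y)*p)$, because $(x*y)*p=(x*p)*(y*p)$. Both sums contain the term $(y-p)\overline{p'}$. The remaining terms are, respectively,
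$$(x-y)\overline{y'}+(x*y-p)\overline{p'}
\quad\text{and}\quad
(x-p)\overline{p'}+t(x-y)\bigl(\bar t\,\overline{y'}+(1-\bar t\,)\overline{p'}\bigr).$$
These are equal since $t\bar t=1$, which proves the claim.

For a move M1, M2 or M3 we may therefore identify the two spaces of colorings by means of $z^0$. Every gap that is not interior to the altered subword keeps its vectors and its depth, and every letter outside the subword keeps its form and its level. The forms of the old subword and those of the new one have the same sum.

In M1 the two letters have opposite forms and equal levels, so no $Q_r$ changes.

In M2 or M3 let $i<j$ be the two indices that occur. Over all the gaps of the old and new subwords, only $\kappa_i$ and $\kappa_j$ vary. By (\ref{step}),
$$\kappa_i\in\{\kappa_{i-1}-1,\ \kappa_{i-1}\},\qquad
\kappa_j\in\{\kappa_{j+1},\ \kappa_{j+1}+1\}.$$
So there is an integer $H$ such that all the letters involved have levels in $\{H,H+1,H+2\}$, and $Q_r$ is unchanged unless $r=H+1$ or $r=H+2$. List the forms of the new subword together with the negatives of the forms of the old one. This list has at most six entries, each of rank at most one, and its sum is zero. The change in $Q_r$ is the sum of a sublist, and hence also minus the sum of the complementary sublist. Its rank is thus at most three, and $\Phi$ changes by at most $6$.

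For M4 we identify the spaces of colorings by cyclically renumbering the gaps. Every letter keeps its form and its level, and the new gap $0$ is a neighbor of the old one.

Finally consider M5. In a coloring of $w\s_m^a$, only the last letter could change coordinate $m+1$. As the coloring closes up, it does not do so. By $(\ast)$, the last letter acts on two equal coordinates and changes nothing. Consequently, forgetting coordinate $m+1$ and the last gap is an isomorphism $V(w\s_m^a)\to V(w)$, and the form of the new letter is zero. At the gaps of $w$ the numbers $\kappa_1,\dots,\kappa_m$ are unchanged and $\kappa_{m+1}=0$. So all the old depths, levels and forms are preserved.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
We first examine a block $\s_i^3$. Let $p=x*y=y+t(x-y)$. Since $t^2-t+1=0$, its three letters act by
$$(x,y)\longmapsto(y,p)\longmapsto(p,x)\longmapsto(x,y).$$
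Using $y-p=-t(x-y)$ and $p-x=(t-1)(x-y)$, we find that their forms add up to
\begin{equation}\label{cube}
(x-y)\overline{y'}+(y-p)\overline{p'}+(p-x)\overline{x'}
=(t-2)(x-y)\overline{(x'-y')}.
\end{equation}
Thus for any integer $c$ the block $\s_i^{3c}$ acts as the identity and contributes $c$ times (\ref{cube}).

It follows that $z^0$ gives a coloring of $u_n$ exactly when it is fixed by $s_{n+1}\cdots s_{2n}$. Of these letters only $s_{n+1}$ touches coordinate $n+1$. By $(\ast)$ we get $z^0_{n+1}=z^0_{n+2}$, and this letter changes nothing. Repeating the argument for the following letters gives
$$V(u_n)\cong\{z^0:\ z^0_{n+1}=\dots=z^0_{2n+1}\}.$$
The single letters of $v_n$ have indices $n,n-1,\dots,1$, in that order, and the same argument gives
$$V(v_n)\cong\{z^0:\ z^0_1=\dots=z^0_{n+1}\}.$$
Both spaces have dimension $n+1$. In both words, every block begins and ends with the vector $z^0$.

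Put $f_i(z)=z^0_i-z^0_{i+1}$. By (\ref{cube}), the sum of all the forms of either word is
$$Q(z,z')=3(t-2)\sum_i\pm f_i(z)\overline{f_i(z')},$$
where $1\le i\le n$ for $u_n$, and $n+1\le i\le 2n$ for $v_n$. In each case the $n$ functionals $f_i$ are linearly independent on $V$, so $\rank Q=n$.

We next compute depths. At any gap of $u_n$, the first $n+1$ coordinates are obtained from $z^0_1,\dots,z^0_{n+1}$ by an invertible linear map. So $\kappa_j=\max\{n+1-j,0\}$, and every gap has depth $N=n(n+1)/2$. Hence $Q_r=Q$ for $r\le N$ and $Q_r=0$ for $r>N$, which gives
$$\Phi(u_n)=nN.$$
At any gap of $v_n$, the first $n$ coordinates all equal $z^0_1$. So $\kappa_1=\dots=\kappa_n=n$, and $\kappa_{n+j}\ge n-j$ by (\ref{step}). Every gap therefore has depth at least $n^2+n(n-1)/2=N+n^2-n$. Hence $Q_r=Q$ for all $r\le N+n^2-n$, which gives
$$\Phi(v_n)\ge nN+n^3-n^2 .$$
By Lemma~\ref{lip}, any sequence from $u_n$ to $v_n$ contains at least $(n^3-n^2)/6$ moves M2 and M3, and at least $n^2-n$ conjugations.

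For the upper bound we conjugate by the half twist, one letter at a time. Put $\gamma_k=\s_1\s_2\cdots\s_k$, with $\gamma_0$ empty, and $\Delta=\gamma_{2n}\gamma_{2n-1}\cdots\gamma_1$. For $2\le i\le k$, one move M3 and $k-2$ moves M2 turn $\s_i\gamma_k$ into $\gamma_k\s_{i-1}$.

Now fix $i$, put $k=2n+1-i$, and start from $\s_i\Delta$. Pass the initial letter through $\gamma_{2n},\dots,\gamma_{k+1}$, so that it becomes $\s_1$. Then pass the $k-1$ letters of $\gamma_{k-1}$ to the left through $\gamma_k$. This turns $\s_1\gamma_k\gamma_{k-1}$ into $\s_1(\s_2\cdots\s_k)\gamma_k$, which is the word $\gamma_k\gamma_{k-1}\s_k$. Finally commute this last letter past $\gamma_{k-2}\cdots\gamma_1$. We have reached $\Delta\s_{2n+1-i}$, and the number of moves used is
$$\sum_{j=k+1}^{2n}(j-1)+(k-1)^2+\frac{(k-1)(k-2)}2
=n(2n-1)+(k-1)(k-2),$$
which is at most $6n^2-7n+2$. To pass from $\s_i^{-1}\Delta$ to $\Delta\s_k^{-1}$, append $\s_k\s_k^{-1}$, run the same sequence backwards, and cancel $\s_i^{-1}\s_i$. This takes two more moves.

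Starting from $u_n$, append $\Delta\Delta^{-1}$ and pass all $16n$ letters through $\Delta$, obtaining $\Delta v_n\Delta^{-1}$. Then move $\Delta$ to the end and cancel it. As $\Delta$ has length $n(2n+1)$, we get
$$d(u_n,v_n)\le16n(6n^2-7n+4)+3n(2n+1)\le96n^3 .$$

It remains to identify the closure. The permutation of $u_n$ is a $(2n+1)$-cycle, so the closure is a knot. The diagram is alternating because the signs alternate with the index. If two of its regions had two edges in common, then for some $i$ all the letters of index $i$ would lie between two cyclically consecutive letters of index $i+1$. This does not happen in $u_n$, so the diagram is prime. By Menasco's theorem \cite{M}, a knot with a reduced prime alternating diagram having at least one crossing is either hyperbolic or a $(2,q)$ torus knot. The latter is the closure of a word on two strands, which has $\dim V\le2$. Since $\dim V(u_n)=n+1\ge3$, our knot is hyperbolic.
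\qed

\section{The unknot}

All colorings of an unknot diagram are constant, so $\Phi$ vanishes there. If the number of strands stays fixed, the signs of the letters can take the place of the forms. For conjugate words $u,v$ let $d_0(u,v)$ be the least number of moves M1--M4 and their inverses joining them.

For $n\ge2$ we work on $2n$ strands. Let $X_i=\s_{2i}\s_{2i-1}\s_{2i+1}\s_{2i}$, which crosses the $i$th pair of strands with the next pair, and let $X=X_1\cdots X_{n-1}$. Define
$$y_n=\s_1^{3-2n}X,\qquad y_n'=\s_1\,\s_3^{-2}\s_5^{-2}\cdots\s_{2n-1}^{-2}\,X .$$

\begin{thm}\label{unknot}
The words $y_n$ and $y_n'$ have length less than $6n$, are conjugate, and close to the unknot. There is a constant $C$ such that
$$\frac{n^3-38n^2}{12}\ \le\ d_0(y_n,y_n')\ \le\ Cn^3 .$$
\end{thm}

\noindent{\bf Proof of Theorem~\ref{unknot}.}
Let $\s_i$ act on coordinates $i,i+1$ of $\R^m$ by $(\alpha,\beta)\mapsto(\beta,\alpha+1)$, and let $\s_i^{-1}$ act by the inverse map. These maps satisfy the braid relations. They record the signed number of times that each strand has passed under another.

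Let $w$ be a word on $m$ strands that closes to a knot. Let $\ell$ be its length and $e$ its exponent sum. Consider sequences $x^0,\dots,x^\ell\in\R^m$ in which the $k$th letter sends $x^{k-1}$ to $x^k$, and
$$x^\ell=x^0+(e/m)(1,\dots,1).$$
Following the knot once, we pass under every crossing once and through the word $m$ times. So such a sequence exists, and it is unique up to adding one constant to all entries. Put
$$E(k)=\min_{c\in\R}\sum_{j=1}^m|x^k_j-c|,\qquad
\Psi(w)=\sum_{k=1}^{\ell}a_k\max\{E(k-1),E(k)\},$$
where $a_k=\pm1$ is the exponent of the $k$th letter. A letter permutes the coordinates and changes one of them by $1$, so $|E(k)-E(k-1)|\le1$. Hence
\begin{equation}\label{err}
|\Psi(w)-eE(0)|\le\ell(\ell+1)/2 .
\end{equation}

Moves M1 and M4 preserve $\Psi$. A move M2 or M3 affects only the terms of the altered subword, and preserves the exponent sum of that subword. Subtracting the value of $E$ at the first gap of the subword from each of its maxima, we see that $\Psi$ changes by at most $2(1+2+3)=12$.

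The closure of $X$ is the blackboard double of the closure of $\s_1\cdots\s_{n-1}$, which is an unknot diagram of writhe $n-1$. Each of $y_n$ and $y_n'$ adds a net $3-2n$ half twists between the two parallel strands. Both closures are therefore the $(2,1)$ torus knot, that is, the unknot. Both words have $e=2n-1$. Put $\theta=e/m=1-1/(2n)$.

The word $X$ sends $(x_1,\dots,x_{2n})$ to $(x_3,\dots,x_{2n},\,x_1+2n-2,\,x_2+2n-2)$. So for $1\le j\le 2n-2$ the vector $x=x^0$ satisfies
$$x_{j+2}=x_j+\theta\ \text{ for }y_n,\qquad x_{j+2}=x_j+1+\theta\ \text{ for }y_n'.$$
For $y_n$, coordinate $2n-1$ gives in addition $x_2+n-1=x_{2n-1}+\theta$, so that $x_2=x_1+1/2$. Let $A=\min_c\sum_{j=0}^{n-1}|j-c|=\lfloor n^2/4\rfloor$. Treating odd and even coordinates separately, we obtain
$$E(0)\le2\theta A+n/2\ \text{ for }y_n,\qquad E(0)\ge2(1+\theta)A\ \text{ for }y_n'.$$
By (\ref{err}),
$$\Psi(y_n')-\Psi(y_n)\ \ge\ (2n-1)\,\frac{n^2-n-1}{2}-36n^2\ \ge\ n^3-38n^2,$$
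which proves the lower bound.

For the upper bound, use the relations
$$\s_1^aX=X\s_{2n-1}^a,\qquad \s_{2i+1}^aX=X\s_{2i-1}^a\quad(1\le i\le n-1).$$
Each slides a single crossing along a pair of parallel strands and takes $O(n)$ moves. One move turns $y_n$ into $\s_1\s_1^{2-2n}X$. Take one of the negative letters, commute it up to $X$, pass it through $X$, and return it to the front. This round takes $O(n)$ moves, and successive rounds give the letter the indices $2n-1,2n-3,\dots,3$. So after fewer than $n$ rounds it can be left at any required odd index, and commuted into place. Doing this for all $2n-2$ negative letters produces $y_n'$ in $O(n^3)$ moves.
\qed

\end{document}
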